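\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\com{\mathbb{C}}
\newcommand\p{\mathbb{P}}
\newcommand\af{\mathbb{A}}
\newcommand\oo{\mathcal{O}}
\newcommand\sg{\mathfrak{S}}
\DeclareMathOperator\ch{CH}
\DeclareMathOperator\br{Br}
\DeclareMathOperator\pic{Pic}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\cores{cor}
\DeclareMathOperator\gal{Gal}
\DeclareMathOperator\slin{SL}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\prj{pr}
\DeclareMathOperator\spz{sp}

\begin{document}

\title{On unbounded zero-cycles on homogeneous spaces and geometrically rational varieties}
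\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colliot-Th\'el\`ene proved that zero-cycles on geometrically rational surfaces are controlled by closed points of bounded degree, and asked what happens in higher dimension. Voisin found counterexamples among Fano hypersurfaces. We settle the question for homogeneous spaces of linear algebraic groups and for geometrically rational varieties; in both cases the answer is negative.

For every prime $p$ we construct a single homogeneous space $Z$ of $\slin_m$ over $\com(a,b,c)$, with finite stabilizers, such that for each $n$ prime to $p$ there is a field over which $Z$ has a zero-cycle of degree one, while the least degree prime to $p$ of a closed point is exactly $n$. Thus Totaro's question for homogeneous spaces has no version with a bound depending only on the space. We construct geometrically rational varieties of dimension $p+1$ with the same property. For $p=2$ these are conic bundles over the plane, and their dimension is the least possible. In both classes we also give smooth projective examples with a rational point whose group $\ch_0$ is not generated by points of bounded degree.
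\end{abstract}

\tableofcontents

\section*{Introduction}

On a smooth projective curve every zero-cycle of large degree is rationally equivalent to an effective one. Building on the work of Coray \cite{coray}, Colliot-Th\'el\`ene established two analogues of this fact for a smooth projective geometrically rational surface $X$ over a field of characteristic $0$ (Th\'eor\`emes A and B of \cite{ct}). There are integers $N$ and $M$, depending only on the self-intersection of the canonical class, with the following properties.

\begin{itemize}
\item[(A)] If $X$ has a zero-cycle of degree $1$, then the degrees of its closed points of degree at most $N$ have no common factor.
\item[(B)] If $X$ has a rational point, then every zero-cycle of degree at least $M$ is rationally equivalent to an effective one. In particular, $\ch_0(X)$ is generated by points of degree at most $M$.
\end{itemize}

The same $N$ and $M$ thus serve over all extensions of the base field. Question (2) in the introduction to \cite{ct} asks for analogues of these statements for rationally connected varieties of higher dimension. Voisin \cite{voisin} showed that there are none in general: the least odd degree of a point on a quartic threefold admits no bound, and the group $\ch_0$ of a Fano hypersurface may be unbounded.

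Smooth quartic threefolds are not rational even over an algebraic closure. So the question remains for the varieties that are geometrically the simplest. One such class consists of the geometrically rational varieties, to which the surfaces of \cite{ct} belong. Another, also singled out in \cite{ct}, consists of homogeneous spaces of connected linear groups and their compactifications. For homogeneous spaces Totaro \cite{totaro} asked whether a zero-cycle of degree $d$ forces a closed point of degree dividing $d$. Florence \cite{florence} and Parimala \cite{parimala} gave counterexamples with $d=1$. These exclude $N=1$ in (A), but not a larger bound depending on the space. We are not aware of any earlier counterexample to (A) or (B) in either class.

We prove that (A) and (B) fail in both. Our central result is Theorem \ref{thom}. For a prime $p$ it gives one homogeneous space $Z$ of $\slin_m$ over $K=\com(a,b,c)$ and, for every $n$ prime to $p$, a finitely generated extension $K_n/K$ such that $Z_{K_n}$ has a zero-cycle of degree $1$ and the least degree prime to $p$ of its closed points is $n$. The result can be stated in purely Galois-theoretic terms. There is a fixed surjection of finite $p$-groups $B\to(\z/p)^3$ and an associated embedding problem over $K_n$ that becomes solvable over an extension of degree $n$, but over no smaller extension of degree prime to $p$.

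The proof is modelled on Mumford's argument \cite{mumford}, with an unramified Brauer class in place of a holomorphic $2$-form and its index in place of the rank of the form. This disproves (B) for $\slin_r/H$ whenever the finite group $H$ has a non-zero Bogomolov multiplier (Theorem \ref{tbog}). To disprove (A) one must also ensure that \emph{every} zero-cycle of degree prime to $p$ is detected by the Brauer class. We achieve this by prescribing the corestriction of the class along a cyclic extension.

Next, Theorem \ref{trat} gives geometrically rational varieties of dimension $p+1$ that behave in the same way as $Z$. For $p=2$ they are the threefolds
$$x^2-ty^2=f(u,v),$$
where $f$ is a generic sextic; they become rational after adjoining $\sqrt t$. Taking for $f$ any smooth complex sextic we obtain a counterexample to (B) (Theorem \ref{tgen}). Hence the dimension restriction in both theorems of \cite{ct} is sharp. In this part we use Mumford's original argument on an auxiliary surface. The use of Mumford's infinite-dimensionality in these boundedness questions is due to Voisin \cite{voisin}; our contribution here is the passage to geometrically rational varieties.

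We prove nothing about principal homogeneous spaces, about connected stabilizers, or about cubic hypersurfaces.

The paper is organized as follows. In \S\ref{sprel} we fix notation and collect facts on Brauer groups and $2$-forms. In \S\ref{shom} we treat homogeneous spaces. In \S\ref{srat} we treat geometrically rational varieties, and then derive two supplements by passing to limits of fields.

\section{Preliminaries}\label{sprel}

Our conventions are listed in \S\ref{snot}. In \S\ref{sbr} we recall how the index of a Brauer class behaves under corestriction and along Severi--Brauer schemes. In \S\ref{sbog} we compute the indices of unramified Brauer classes attached to finite groups. In \S\ref{sforms} we state Mumford's argument in the form needed for \S\ref{srat}.

\subsection{Notation and conventions}\label{snot}

\begin{itemize}
\item All fields have characteristic $0$, and $p$ is a prime. Varieties are quasi-projective and geometrically integral.

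\item For a variety $X$ we write $I(X)$ for the greatest common divisor of the degrees of its closed points. We write $m_p(X)$ for the least degree prime to $p$ of a closed point (or $\infty$ if there is none). This is also the least degree prime to $p$ of a field extension over which $X$ has a point.

\item For a projective $X$, the subgroup of $\ch_0(X)$ generated by the closed points of degree less than $n$ is denoted by $\ch_0(X)_{<n}$.

\item Let $X$ be a smooth $K$-variety of positive dimension. We denote by $S_nX$ the quotient by $\sg_n$ of the complement of all diagonals in $X^n$. This smooth variety parametrizes \'etale subschemes of $X$ of degree $n$. The universal subscheme gives a closed point $z_n$ of degree $n$ on $X_{K(S_nX)}$, lying over the generic point of $X$. Over $K(X^n)$ it becomes the sum of the $n$ projections.

\item We use the Lang--Nishimura lemma in the following form. If $X$ is smooth, $X'$ is proper, and $X'(K(X))\ne\emptyset$, then $X(L)\neq\emptyset$ implies $X'(L)\ne\emptyset$ for every field $L/K$.

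\item For fields containing $\com$ we identify $\mu_p$ with $\z/p$, and $H^2(L,\z/p)$ with the $p$-torsion of $\br(L)$. The Kummer class of $a\in L^*$ is denoted by $(a)$.
\end{itemize}

\subsection{On indices of Brauer classes}\label{sbr}

Let $X$ be a smooth projective $K$-variety. By purity, $\br(X)$ is the subgroup of $\br(K(X))$ formed by the classes unramified at all discrete valuations trivial on $K$. The index $\ind\alpha$ of $\alpha\in\br(X)$ will always mean its index over $K(X)$.

For a field $L/K$ and a closed point $x$ of $X_L$ put $\alpha(x)=\cores_{L(x)/L}(x^*\alpha)$. This extends to a homomorphism $\ch_0(X_L)\to\br(L)$, $w\mapsto\alpha(w)$, which commutes with extension of $L$. We refer to \cite{ctsk} for these facts.

\begin{pr}\label{peval}
Let $\alpha\in\br(X)$, and let $w$ be an effective zero-cycle of degree $d$ on $X_L$. Then $\alpha(w)$ is unramified at every discrete valuation of $L$ trivial on $K$, and $\ind\alpha(w)$ divides $(\ind\alpha)^d$.
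\end{pr}
\begin{proof}
The index of a sum divides the product of the indices. So we may assume that $w$ is a closed point $x$.

The class $x^*\alpha$ is unramified by the valuative criterion of properness. Since residues commute with corestriction, $\alpha(x)$ is unramified as well.

For a Brauer class of a discrete valuation ring, the index over the residue field divides the index over the fraction field. Applying this along a regular system of parameters of a local ring of $X$, we see that $\ind x^*\alpha$ divides $\ind\alpha$. It remains to recall that the corestriction of an algebra of degree $e$ along an extension of degree $d$ is an algebra of degree $e^d$.
\end{proof}

\begin{pr}\label{psb}
Let $R$ be a smooth projective $K$-variety and $\gamma\in\br(R)$.

1. There is a Severi--Brauer scheme $P\to R$ of class $\gamma$.

2. The map $\br(R)\to\br(P)$ is surjective, and its kernel is generated by $\gamma$.

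3. The kernel of $\br(K(R))\to\br(K(P))$ is generated by $\gamma$, and for $\alpha\in\br(K(R))$ we have $\ind\alpha_{K(P)}=\min_{j\in\z}\ind(\alpha+j\gamma)$.
\end{pr}
\begin{proof}
Assertions 1 and 2 are theorems of Gabber; see \cite[Chapter 4]{ctsk} and \cite[Chapter II, Theorem 2]{gabber}. Assertion 3 combines Amitsur's theorem \cite{amitsur} with the index reduction formula of Schofield and Van den Bergh \cite{svdb}.
\end{proof}

\subsection{On unramified Brauer classes of finite groups}\label{sbog}

Let $H$ be a finite group. Its \emph{Bogomolov multiplier} $B_0(H)\subset H^2(H,\com^*)$ consists of the classes that vanish on all abelian subgroups. For every $p$ there are $p$-groups with $B_0(H)\neq0$; see \cite{saltman} and \cite{bogomolov}.

Choose an embedding $H\subset\slin_r(\com)$. Put $Y^\circ=\slin_r/H$, and let $Y$ be a smooth projective compactification of $Y^\circ$. The $H$-torsor $\slin_r\to Y^\circ$ defines a map $H^2(H,\com^*)\to\br(Y^\circ)$. Bogomolov's theorem says that it identifies $B_0(H)$ with $\br(Y)$, and that the same is true over any algebraically closed field containing $\com$; see \cite{bogomolov} and \cite[\S7]{ctsa}.

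\begin{pr}\label{pmult}
Let $\Omega\supset\com$ be an algebraically closed field and $s\ge1$.

1. The map $\br(Y)^s\to\br(Y^s_\Omega)$, $(\omega_i)\mapsto\sum_i\prj_i^*\omega_i$, is an isomorphism.

2. The index of $\sum_i\prj_i^*\omega_i$ on $Y^s_\Omega$ equals $\prod_i\ind\omega_i$.
\end{pr}
\begin{proof}
1. By Bogomolov's theorem it suffices to check that $B_0(H^s)=B_0(H)^s$. The group $H^2(H^s,\com^*)$ is the direct sum of $H^2(H,\com^*)^s$ and of one copy of the group of bicharacters $H\times H\to\com^*$ for each pair $i<j$. The value of such a bicharacter at $(h,h')$ is detected on the abelian subgroup $\langle h\rangle\times\langle h'\rangle$ of the product of the $i$th and $j$th factors. So these components vanish for elements of $B_0(H^s)$, and the assertion follows.

2. Let $\Gamma$ be a finite group, $V$ a faithful representation of $\Gamma$ over $\Omega$, and $\gamma\in H^2(\Gamma,\com^*)$. Let $d(\gamma)$ be the greatest common divisor of the dimensions of the simple modules over the twisted group algebra $\Omega^\gamma[\Gamma]$; it does not depend on $\Omega$. It is known that the index of $\gamma$ over $\Omega(V)^\Gamma$ equals $d(\gamma)$ (cf.\ \cite[\S4]{km}). We recall the proof.

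The class $\gamma$ is represented by the crossed product $A=\Omega(V)*_\gamma\Gamma$, and its index is the dimension over $\Omega(V)$ of a simple $A$-module. Each $\Omega^\gamma[\Gamma]$-module $M$ gives an $A$-module $\Omega(V)\otimes M$, so the index divides $d(\gamma)$. On the other hand, $A$ is a central localization of the graded noetherian ring $\Omega[V]*_\gamma\Gamma$, which has finite global dimension. The Grothendieck group of finitely generated modules over this ring is generated by the modules $\Omega[V]\otimes M$; see \cite[\S6, Theorem 7]{quillen}. Hence $d(\gamma)$ divides the index.

Now take $\Gamma=H^s$. The field $\Omega(V\times\slin_r^s)^\Gamma$ is purely transcendental over both $\Omega(V)^\Gamma$ and $\Omega(Y^s)$, since vector bundles and $\slin_r^s$-torsors over a field are trivial. Thus the index of $\sum\prj_i^*\omega_i$ is $d(\sum\prj_i^*\omega_i)$. The corresponding twisted group algebra is $\bigotimes_i\Omega^{\omega_i}[H]$, and its simple modules are the tensor products of simple modules of the factors. So this number is $\prod d(\omega_i)=\prod\ind\omega_i$.
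\end{proof}

\subsection{On zero-cycles and two-forms}\label{sforms}

Let $k\subset\com$ be a subfield, and let $T$ be a smooth projective surface over $k$ with $H^1(T,\oo_T)=0$. Put $H^{2,0}=H^0(T_\com,\Omega^2)$.

Let $U$ be a smooth $k$-variety and $\Gamma\in\ch^2(U\times T)$. The class of $\Gamma$ in Hodge cohomology has a component in $H^0(U_\com,\Omega^2)\otimes H^2(T_\com,\oo)$. By Serre duality this gives a map $\Gamma^*:H^{2,0}\to H^0(U_\com,\Omega^2)$; see \cite{mumford} and \cite[Chapter 10]{vbook}. The construction is additive in $\Gamma$ and commutes with pull-back along morphisms of smooth varieties $U'\to U$. The graph of $f:U\to T$ acts as $f^*$. If $U$ is projective, then $\Gamma^*$ is induced by the usual action of $\Gamma$ on integral cohomology.

A form is determined by its restriction to a dense open subset. Hence $\Gamma^*\sigma$ depends only on the generic fibre $w\in\ch_0(T_{k(U)})$ of $\Gamma$, and we also denote it by $w^*\sigma$.

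Now put $k_n=k(S_nT)$ and let $w\in\ch_0(T_{k_n})$. Extend scalars to $k(T^n)$ and spread $w$ out over $T^n$. Then $w^*\sigma$ becomes a regular $\sg_n$-invariant $2$-form on $T^n_\com$. As $T_\com$ has no non-zero $1$-forms, there is a unique endomorphism $\varphi(w)$ of $H^{2,0}$ with
\begin{equation}\label{ephi}
w^*\sigma=\sum_{i=1}^n\prj_i^*(\varphi(w)\sigma).
\end{equation}

\begin{pr}\label{pmum}
1. The map $\varphi$ is additive, and $\varphi(z_n)$ is the identity.

2. The eigenvalues of $\varphi(w)$ are algebraic integers.

3. The map $\varphi$ vanishes on $\ch_0(T_{k_n})_{<n}$.
\end{pr}
\begin{proof}
1. This is immediate from the definition.

2. Restrict a spread of $w$ to a slice $T_\com\times\{y_2\}\times\dots\times\{y_n\}$. We obtain a self-correspondence of $T_\com$ that induces $\varphi(w)$ and acts on $H^2(T(\com),\z)$.

3. Let $w$ be effective of degree $d<n$. Over some $U$ \'etale over $T^n$ it becomes a sum of the graphs of $d$ morphisms $f_j:U\to T$. Since $\sigma\wedge\sigma=0$, the $n$th exterior power of $\sum_jf_j^*\sigma$ vanishes. The $n$th exterior power of the right-hand side of (\ref{ephi}) is $n!\bigwedge_i\prj_i^*(\varphi(w)\sigma)$. Hence $\varphi(w)\sigma=0$.
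\end{proof}

\section{Main results on homogeneous spaces}\label{shom}

In \S\ref{sbmum} we prove the Brauer group version of Mumford's argument and disprove (B). In \S\ref{saux} we construct a projective variety $P$ for which the same argument disproves (A). In \S\ref{semb} we replace $P$ by a homogeneous space.

\subsection{A Brauer group version of Mumford's argument}\label{sbmum}

We keep the notation of \S\ref{sbog} and assume that $B_0(H)\ne0$. Let $e>1$ be the least index of a non-zero element of $\br(Y)$, and fix $\omega\in\br(Y)$ of index $e$.

\begin{theo}\label{tbog}
For every $n\ge1$ the point $z_n$ does not belong to $\ch_0(Y_{\com(S_nY)})_{<n}$.
\end{theo}
\begin{proof}
Let $w$ be a closed point of degree $d<n$. By Proposition \ref{peval}, the image of $\omega(w)$ in $\br(\com(Y^n))$ lies in $\br(Y^n)$ and has index at most $e^d$. It is $\sg_n$-invariant, so by Proposition \ref{pmult}(1) it equals $\sum_i\prj_i^*\delta$ for some $\delta\in\br(Y)$. If $\delta\neq 0$, then this class has index at least $e^n$ by Proposition \ref{pmult}(2). Hence $\delta=0$.

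Thus evaluation of $\omega$, followed by restriction to $\com(Y^n)$, kills $\ch_0(Y_{\com(S_nY)})_{<n}$. But it sends $z_n$ to $\sum_i\prj_i^*\omega\neq0$.
\end{proof}

\subsection{Prescribing the corestriction}\label{saux}

From now until the end of \S\ref{shom} we assume that $H$ is a $p$-group. The index of a multiple of $\omega$ divides $e$, so we may choose $\omega$ of order $p$. Put
$$K=\com(a,b,c),\qquad E=K(\sqrt[p]{a}),\qquad \beta=(b)\cup(c)\in\br(K).$$
We will use the following property of $\beta$:
\begin{equation}\label{ebeta}
\text{if } \beta'\in\br(E),\ p\beta'=0,\ \text{and } \cores_{E/K}\beta'=d\beta,\ \text{then } p\mid d.
\end{equation}
Indeed, $(a)\cup\cores_{E/K}\beta'=0$ in $H^3(K,\z/p)$ by the projection formula, while $(a)\cup(b)\cup(c)$ has a non-zero iterated residue.

Let $R$ be the Weil restriction of $Y_E$ to $K$. It is a smooth projective variety with a $K$-point, and $R_E\cong Y_E^p$. Let $q:R_E\to Y$ be the tautological morphism, and put
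$$\gamma=\cores_{R_E/R}(q^*\omega)-\beta\in\br(R).$$
Then $p\gamma=0$. We denote base change to an algebraic closure $\overline K\supset E$ by a bar. The class $\overline\gamma=\sum_{j=1}^p\prj_j^*\omega\in\br(\overline R)$ has order exactly $p$, by Proposition \ref{pmult}(1).

Let $P\to R$ be a Severi--Brauer scheme of class $\gamma$. For a field $L/K$, the set $P(L)$ is non-empty if and only if there is $y\in Y(L\otimes_KE)$ with
\begin{equation}\label{ecor}
\cores_{L\otimes_KE/L}(y^*\omega)=\beta_L.
\end{equation}

\begin{pr}\label{pbrp}
Let $n\ge1$.

1. There is an $\sg_n$-equivariant isomorphism $\br(\overline P^n)\cong(\br(\overline R)/\langle\overline\gamma\rangle)^n$. Every non-zero $\sg_n$-invariant element of this group has index at least $e^n$.

2. For $K'=K$ and for $K'=E$ the map $\br(K')\to\br(K'(P^n))$ is injective.

3. Every element of the kernel of $\br(P_E^n)\to\br(\overline P^n)$ comes from $\br(E)$.
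\end{pr}
\begin{proof}
The morphism $P^n\to R^n$ is a tower of Severi--Brauer schemes whose classes are the pull-backs of the classes $\gamma_i=\prj_i^*\gamma\in\br(R^n)$.

1. Proposition \ref{pmult}(1) gives $\br(\overline R^n)=\br(\overline R)^n$. So the isomorphism follows from Proposition \ref{psb}(2).

A non-zero invariant element is therefore the image of $\sum_i\prj_i^*\delta$ for some $\delta\in\br(\overline R)\setminus\langle\overline\gamma\rangle$. By Proposition \ref{psb}(3), applied $n$ times, its index is the least of the indices of the classes
$$\sum_{i=1}^n\prj_i^*(\delta+j_i\overline\gamma)\in\br(\overline R^n)=\br(Y)^{pn},\qquad j_1,\dots,j_n\in\z.$$
All the classes $\delta+j_i\overline\gamma$ are non-zero. Hence each of the displayed classes has at least $n$ non-zero components in $\br(Y)^{pn}$, and its index is at least $e^n$ by Proposition \ref{pmult}(2).

2. Let $\alpha$ lie in the kernel. By Proposition \ref{psb}(3) we have $\alpha=\sum j_i\gamma_i$ in $\br(R^n_{K'})$ for some integers $j_i$. Passing to $\overline K$ we see that $p$ divides every $j_i$. Since $p\gamma=0$, the class $\alpha$ vanishes on $R^n_{K'}$. This variety has a rational point, so $\alpha=0$.

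3. By the Hochschild--Serre spectral sequence it suffices to show that $H^1(E,\pic\overline P^n)=0$. The variety $\overline P^n$ is rationally connected, so its Picard group is free of finite rank. After tensoring with $\q$, this group is spanned by the relative canonical classes of the $n$ Severi--Brauer schemes and by $\pic\overline R^n$. The latter equals $\pic Y^{pn}$, because $H^1(Y,\oo_Y)=0$. All these classes are defined over $E$. Thus $\gal(\overline K/E)$ acts trivially on the lattice $\pic\overline P^n$, and the first cohomology group vanishes.
\end{proof}

\begin{theo}\label{tp}
Let $n$ be prime to $p$, and put $K_n=K(S_nP)$. Then $m_p(P_{K_n})=n$.
\end{theo}
\begin{proof}
The point $z_n$ has degree $n$. Suppose that $P$ has a point over a field extension $M/K_n$ of degree $d<n$. We must show that $p\mid d$.

Put $E_n=K_n\otimes_KE$; this is a field, since $K_n/K$ is regular. Our point gives $y\in Y(M\otimes_KE)$ satisfying (\ref{ecor}) over $M$. The algebra $M\otimes_KE$ is \'etale of degree $d$ over $E_n$, so $y$ defines an effective zero-cycle $w$ of degree $d$ on $Y_{E_n}$. By transitivity of corestriction,
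\begin{equation}\label{ecorw}
\cores_{E_n/K_n}\omega(w)=\cores_{M/K_n}\beta_M=d\beta_{K_n}.
\end{equation}

Let $\alpha$ be the image of $\omega(w)$ in $\br(E(P^n))$. It is $\sg_n$-invariant and killed by $p$. By Proposition \ref{peval}, it belongs to $\br(P_E^n)$ and has index at most $e^d<e^n$. Hence its image in $\br(\overline P^n)$ is zero by Proposition \ref{pbrp}(1).

By part 3 of that proposition, $\alpha$ comes from some $\beta'\in\br(E)$. By part 2 we have $p\beta'=0$. Restricting (\ref{ecorw}) to $K(P^n)$ and applying part 2 again, we obtain $\cores_{E/K}\beta'=d\beta$. Now (\ref{ebeta}) gives $p\mid d$.
\end{proof}

\subsection{The homogeneous space and its embedding problem}\label{semb}

Put $G=(\z/p)^3$. For a field $L/K$ let $\tau_L:\gal(\overline L/L)\to G$ be the homomorphism with components $(a),(b),(c)$. We use the same symbol for the corresponding $G$-torsor.

\begin{theo}\label{thom}
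For every prime $p$ there exist a surjection of finite $p$-groups $B\to G$, with kernel $N$, and a homogeneous space $Z$ of some $\slin_m$ over $K=\com(a,b,c)$, with geometric stabilizer $N$, that have the following property. For every $n\ge1$ prime to $p$ there is a finitely generated regular extension $K_n/K$ such that:

1. $I(Z_{K_n})=1$ and $m_p(Z_{K_n})=n$;

2. the same equalities hold for every smooth compactification $Z^c$ of $Z$;

3. the least degree prime to $p$ of an extension $L/K_n$ for which $\tau_L$ lifts to a continuous homomorphism into $B$ is $n$.
\end{theo}
\begin{proof}
We first define $B$. Lift $\omega\in B_0(H)$ to a class $\widetilde\omega\in H^2(H,\z/p)$; this is possible because $p\omega=0$. Consider the group
$$\widetilde G=(H\wr\z/p)\times\z/p\times\z/p$$
with its evident projection onto $G$. Let $\chi_2,\chi_3$ be its projections onto the last two factors. Let $B$ be the central extension of $\widetilde G$ by $\z/p$ with class
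$$\theta=\cores_{H^p}^{H\wr\z/p}(\prj_1^*\widetilde\omega)-\chi_2\cup\chi_3.$$

Let $L/K$ be a field. By the non-abelian Shapiro lemma, lifts of $\tau_L$ to $\widetilde G$, taken up to conjugation by $H^p$, correspond to isomorphism classes of $H$-torsors over $L\otimes_KE$. Since $\slin_r$-torsors over this algebra are trivial, these $H$-torsors are exactly the pull-backs of $\slin_r\to Y^\circ$ along the points $y\in Y^\circ(L\otimes_KE)$. Corestriction commutes with base change, so the pull-back of $\theta$ along the lift given by $y$ is
$$\cores_{L\otimes_KE/L}(y^*\omega)-\beta_L\in H^2(L,\z/p)\subset\br(L).$$
This class is the obstruction to lifting further to $B$. Let $P^\circ\subset P$ be the dense open subset lying over the Weil restriction of $Y^\circ_E$. We have shown that
\begin{equation}\label{elift}
\tau_L\text{ lifts to }B\iff P^\circ(L)\ne\emptyset.
\end{equation}

Next we use the standard homogeneous space of an embedding problem (cf.\ \cite{palschlank}). Choose $B\subset\slin_m(\com)$. The group $G=B/N$ acts on $\slin_m/N$ on the right, and this action commutes with the left action of $\slin_m$. Let $Z$ be the twist of $(\slin_m/N)_K$ by $\tau_K$.

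An $L$-point of $Z$ is a $G$-equivariant morphism $\tau_L\to\slin_m/N$. Pulling back $\slin_m\to\slin_m/N$ along it gives a $B$-torsor that lifts $\tau_L$. Conversely, every $B$-torsor over $L$ maps equivariantly to $\slin_m$, since $H^1(L,\slin_m)$ is trivial. So the conditions in (\ref{elift}) are also equivalent to $Z(L)\ne\emptyset$.

In particular, $Z$ has a point over $K(P)$ and $P$ has a point over $K(Z)$. By the Lang--Nishimura lemma, $Z^c(L)\neq\emptyset$ if and only if $P(L)\neq\emptyset$.

Take $K_n=K(S_nP)$. The point $z_n$ lies in $P^\circ$, so Theorem \ref{tp} gives $m_p(P^\circ_{K_n})=m_p(P_{K_n})=n$. This proves assertion 3 and the statements on $m_p$. Finally, over $K_n(\sqrt[p]{b})$ the class $\beta$ vanishes, and any $y\in Y^\circ(\com)$ satisfies (\ref{ecor}). Thus $Z_{K_n}$ has points over extensions of the coprime degrees $p$ and $n$, which proves the statements on $I$.
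\end{proof}

\begin{rema}
1. The kernel $N$ is necessarily non-abelian. If the kernel of an embedding problem is an abelian $p$-group, then the obstruction is a single $p$-primary cohomology class. In that case solvability descends along extensions of degree prime to $p$.

2. The condition $p\beta'=0$ in (\ref{ebeta}) cannot be dropped, since $\beta$ is divisible by $p$ in $\br(K)$. This is why we chose $\omega$ of order $p$.
\end{rema}

\section{Geometrically rational varieties and supplements}\label{srat}

In \S\ref{scyc} we disprove (A) for generic cyclic covers of the plane, and in \S\ref{snorm} we transfer this to geometrically rational varieties. In \S\ref{spoint} we disprove (B) for conic bundles over the plane. Lastly, \S\ref{slim} contains two consequences obtained by passing to limits of fields.

\subsection{Generic cyclic covers of the plane}\label{scyc}

Let $\zeta$ be a primitive $p$th root of unity. Let $F(x_0,x_1,x_2)$ be the form of degree $3p$ with indeterminate coefficients, and let $k$ be the field generated by these coefficients over $\q(\zeta)$. Fix an embedding $k\subset\com$.

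Let $T$ be the surface $x_3^p=F$ in the total space of $\oo_{\p^2}(3)$. It is smooth and projective. The projection $\pi:T\to\p^2$ is a cyclic cover, whose group is generated by $g:x_3\mapsto\zeta x_3$. Since $\pi_*\oo_T=\bigoplus_{j=0}^{p-1}\oo(-3j)$, we have $H^1(T,\oo_T)=0$ and $H^{2,0}\ne0$. As before, put $k_n=k(S_nT)$.

The first assertion below is a Franchetta-type statement, and we prove it by the usual stratification of the universal family (cf.\ \cite{flv}).

\begin{pr}\label{pcyc}
1. Let $\eta\in T(k(T))$ be the generic point. The group $\ch_0(T_{k(T)})$ is generated by the points $g^j\eta$, $0\le j<p$.

2. Let $n$ be prime to $p$. If $w\in\ch_0(T_{k_n})$ and $\varphi(w)=0$, then $p$ divides $\deg w$.

3. For $n$ prime to $p$ we have $m_p(T_{k_n})=n$.
\end{pr}
\begin{proof}
1. Let $A$ be the affine space of ternary forms of degree $3p$ over $\q(\zeta)$, and let $\mathcal T\to A$ be the universal cover $x_3^p=F$. It is integral, with function field $k(T)$. Let $\mathcal U\subset\mathcal T\times_A\mathcal T$ be the open subset of pairs with distinct images in $\p^2$.

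The values of a form at two distinct points can be prescribed independently. Hence forgetting $F$ makes $\mathcal U$ an affine space bundle over an open subset of the square of the total space of $\oo(3)$. So $\ch^*(\p^2\times\p^2)\to\ch^*(\mathcal U)$ is surjective.

The generic fibre of the first projection $\mathcal U\to\mathcal T$ is $T_{k(T)}\setminus\{g^j\eta\}_j$. Its group $\ch_0$ is therefore generated by the pull-back of the class of a rational point of $\p^2_{k(T)}$. Taking this point to be $\pi(\eta)$, we see that the group is zero. The localization sequence finishes the proof.

2. Spread $w$ out to $\Gamma\in\ch^2(S_nT\times T)$. By (\ref{ephi}), the form $\Gamma^*\sigma$ is zero for every $\sigma\in H^{2,0}$.

Write $n=l+ps$ with $0<l<p$. The formula
$$(y,u_1,\dots,u_s)\mapsto\{y,gy,\dots,g^{l-1}y\}\cup\pi^{-1}(u_1)\cup\dots\cup\pi^{-1}(u_s)$$
defines a morphism $U\to S_nT$ on a dense open subset $U\subset T\times(\p^2)^s$. Let $w'\in\ch_0(T_{k(U)})$ be the generic fibre of the pull-back of $\Gamma$. Then $\deg w'=\deg w$, and $(w')^*\sigma=0$ for every $\sigma$.

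The field $k(U)$ is purely transcendental over $k(T)$. So assertion 1 gives $w'=\sum_jd_j[g^j\eta]$ with $d_j\in\z$. Thus $\sum_jd_j(g^*)^j=0$ on $H^{2,0}$. If $\varepsilon$ is an eigenvalue of $g^*$ on this non-zero space, then $\varepsilon^p=1$ and $\sum_jd_j\varepsilon^j=0$. Reducing modulo $1-\zeta$, we find that $p$ divides $\sum_jd_j=\deg w$.

3. By Proposition \ref{pmum}(3) and assertion 2, every closed point of degree less than $n$ has degree divisible by $p$. The point $z_n$ has degree $n$.
\end{proof}

\subsection{Norm equations over the plane}\label{snorm}

We keep the notation of \S\ref{scyc}. Let $X$ be the smooth variety over $k(t)$ given by
$$N_{k(\sqrt[p]{t})/k(t)}(\xi)=F(1,u,v)\neq0,$$
and let $X^c$ be a smooth projective compactification of it. Its dimension is $p+1$. Over $k(\sqrt[p]{t})$ the equation becomes $\xi_1\cdots\xi_p=F(1,u,v)$, so $X$ is rational over this field.

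\begin{theo}\label{trat}
For every $n$ prime to $p$ we have $I(X^c_{k_n(t)})=1$ and $m_p(X^c_{k_n(t)})=n$.

In particular, taking $p=2$, there is a smooth projective geometrically rational threefold for which every odd positive integer is the least odd degree of a closed point over a suitable extension of the base field.
\end{theo}
\begin{proof}
The point $z_n$ of $T_{k_n}$ lies over the generic point of $T$. So it can be written as $(1,u,v,x_3)$ with $x_3\ne0$. Taking $\xi=x_3$ gives a point of $X$ over an extension of $k_n(t)$ of degree $n$. There is also a point over $k_n(\sqrt[p]{t})$. Hence $I(X^c_{k_n(t)})=1$ and $m_p(X^c_{k_n(t)})\le n$.

Conversely, suppose that $X^c_{k_n(t)}$ has a closed point of degree $d$ prime to $p$. Then $X^c$ has a point over an extension $M$ of $k_n((t))$ whose degree is prime to $p$ and at most $d$. By the implicit function theorem we may choose a point $(u,v,\xi)\in X(M)$.

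Let $\kappa$ be the residue field of $M$. Both $[\kappa:k_n]$ and the valuation of $t$ in $M$ divide $[M:k_n((t))]$, so they are prime to $p$. In particular, $M'=M(\sqrt[p]{t})$ is totally ramified of degree $p$ over $M$.

Choose $\lambda\in M^*$ such that the vector $x=\lambda(1,u,v)$ is integral and has non-zero reduction $\overline x$. Then $F(x)=N_{M'/M}(\lambda^3\xi)$. It follows that $\lambda^3\xi$ is integral; let $x_3\in\kappa$ be its residue. Since $M'/M$ is totally ramified, the residue of the norm is $x_3^p$. Thus $(\overline x,x_3)\in T(\kappa)$, and Proposition \ref{pcyc}(3) gives $n\le[\kappa:k_n]\le d$.
\end{proof}

\subsection{Conic bundles with a rational point}\label{spoint}

Now let $F$ be any ternary sextic over $\com$ defining a smooth curve, and let $T$ be the double cover of $\p^2$ branched along this curve. It is a K3 surface, so $H^{2,0}$ is a line and $\varphi$ takes values in $\com$.

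Consider the $\p^2$-bundle over $\p^2$ with fibre coordinates $(x:y:z)$, where $x/z$ and $y/z$ take values in $\oo(3)$. In it we define smooth projective threefolds
$$Q:\ x^2-ty^2=Fz^2\quad\text{over }\com(t),\qquad\qquad W:\ x^2-y^2=Fz^2\quad\text{over }\com.$$
The threefold $W$ is rational. The group $C=\z/2$ acts on it by $y\mapsto-y$, and the fixed locus is the divisor $y=0$, which is $T$. Let $i:T\to W$ be the inclusion.

Let $C$ also act on $\af^1$ by $s\mapsto-s$, and put $t=s^2$. Then $Q=(W\times\spe\com(s))/C$. In particular, $Q$ is geometrically rational. It contains $T_{\com(t)}$, so it has rational points.

\begin{pr}\label{psp}
For every field $L/\com$ there is a homomorphism
$$\spz:\ch_0(Q_{L(t)})\to\ch_0(T_L)/\bigl(2\ch_0(T_L)+i^*\ch^2(W_L)\bigr)$$
with the following properties.

1. For a closed point $w$ of $T_L$ we have $\spz(w_{L(t)})=w$.

2. A closed point of degree $d$ is sent to the class of an effective zero-cycle of degree at most $d$.
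\end{pr}
\begin{proof}
We work over $L$ and omit it from the notation. We use equivariant Chow groups \cite{eg}. Let $h$ be the first Chern class of the sign character, so that $\ch^*_C(T)=\ch^*(T)[h]/(2h)$. Let $j:W\to W\times\af^1$ be the zero section. Define
$$\rho:\ch^3_C(W\times\af^1)\to\ch^2(T)/2$$
by taking the coefficient of $h$ in $i^*j^*(-)$.

The group $C$ acts freely on $W\times(\af^1\setminus0)$. By localization, $\ch_0(Q)$ is the quotient of $\ch^3_C(W\times\af^1)$ by the images of the groups $\ch^2_C(W\times O)$, where $O$ runs through the $C$-orbits of closed points of $\af^1$.

If $O\ne\{0\}$, then $j^*$ kills the corresponding image. If $O=\{0\}$, then for $\nu\in\ch^2_C(W)$ we have $j^*j_*\nu=h\nu$. So $\rho(j_*\nu)$ is the restriction to $T$ of the non-equivariant class underlying $\nu$. Therefore $\rho$ induces a homomorphism $\spz$ with the stated source and target.

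Take a closed point of $Q$ of degree $d$. The closure $D\subset W\times\af^1$ of its preimage is $C$-invariant, and is finite and flat of degree $d$ over $\af^1$. Hence $j^*[D]$ is the equivariant class of an invariant effective zero-cycle of degree $d$ on $W$. Write this cycle as $w_1+w_2$, with $w_1$ supported on $T$ and $w_2$ disjoint from $T$. Then $i^*[w_2]=0$. Since $C$ acts by the sign character on the normal bundle of $T$, we have $i^*i_*[w_1]=h\cdot w_1$. So $\rho([D])=w_1$, which proves assertion 2.

For the point $w_{L(t)}$ we have $D=w\times\af^1$, which proves assertion 1.
\end{proof}

\begin{theo}\label{tgen}
Let $n\ge1$ and $L=\com(S_nT)$. The closed point $(z_n)_{L(t)}$ of $T_{L(t)}\subset Q_{L(t)}$ does not belong to $\ch_0(Q_{L(t)})_{<n}$.
\end{theo}
\begin{proof}
Otherwise Proposition \ref{psp} gives an equality
$$z_n=w_0+2w+i^*\nu$$
in $\ch_0(T_L)$, with $w_0\in\ch_0(T_L)_{<n}$, $w\in\ch_0(T_L)$, and $\nu\in\ch^2(W_L)$.

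We claim that $\varphi(i^*\nu)=0$. Spread $\nu$ out to a cycle on $T^n\times W$. By the projection formula, the action of $i^*\nu$ on $H^{2,0}$ factors through the Gysin map $i_*:H^{2,0}\to H^{3,1}(W)$. The target is dual to $H^{0,2}(W)$, which vanishes because $W$ is rational. This proves the claim.

Now Proposition \ref{pmum}(1,3) gives $1=2\varphi(w)$. This contradicts Proposition \ref{pmum}(2).
\end{proof}

\subsection{Passing to limits of fields}\label{slim}

In Theorems \ref{tbog} and \ref{tgen} the field depends on $n$. A continuity argument removes this dependence, so that (B) fails even if the bound is allowed to depend on the base field.

\begin{coro}\label{cone}
Let $X$ be either the compactification $Y$ of $\slin_r/H$ with $B_0(H)\neq0$, or the threefold $Q$. There is an extension $L$ of the base field such that $X(L)\ne\emptyset$ and $\ch_0(X_L)_{<n}\neq\ch_0(X_L)$ for all $n$. In particular, $X_L$ has zero-cycles of arbitrarily large degree that are not rationally equivalent to effective ones.
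\end{coro}
\begin{proof}
Consider $Y$ first. Let $L$ be the union of the fields $L_N=\com(S_1Y\times\dots\times S_NY)$. Suppose that $z_n$ lies in $\ch_0(Y_L)_{<n}$. Only finitely many effective cycles and rational functions are involved in this relation, so it already holds over some $L_N$ with $N\geq n$.

The field $L_N$ is the function field of a smooth variety over $\com(S_nY)$ with a rational point. Specialize along a regular system of parameters at this point, as in \cite[\S20.3]{fulton}. This operation fixes the cycles defined over $\com(S_nY)$, and takes effective zero-cycles to effective zero-cycles of the same degree. We obtain a contradiction with Theorem \ref{tbog}.

For $Q$ we use the union of the fields $\com(S_1T\times\dots\times S_NT)(t)$ and Theorem \ref{tgen} in the same way.

The last assertion follows by adding a multiple of a rational point to a given cycle.
\end{proof}

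Lastly, we note that for our examples the existence of a zero-cycle of degree one cannot be expressed by a finite system of polynomial equations.

\begin{coro}\label{cult}
Let $X$ be the variety $Z$ of Theorem \ref{thom} or the variety $X^c$ of Theorem \ref{trat}, and let $K_0$ be its base field. There is no $K_0$-scheme $V$ of finite type such that, for all fields $L/K_0$, one has $V(L)\ne\emptyset$ if and only if $I(X_L)=1$.
\end{coro}
\begin{proof}
For each $n$ prime to $p$ choose $L_n/K_0$ with $I(X_{L_n})=1$ and $m_p(X_{L_n})=n$. Let $L$ be a non-principal ultraproduct of these fields. If $V$ existed, then $V(L)$ would be non-empty by \L o\'s's theorem.

On the other hand, for a fixed $d$ the existence of a point of $X$ over some field extension of degree $d$ is a first-order condition. If $d$ is prime to $p$, this condition fails over $L_n$ for all $n>d$, and hence it fails over $L$. Thus $p$ divides $I(X_L)$, a contradiction.
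\end{proof}

\begin{rema}
Multiplying the threefolds of Theorems \ref{trat} and \ref{tgen} by projective spaces gives counterexamples to (A) and (B) in every dimension at least $3$. Together with \cite{ct} and the Riemann--Roch theorem for curves, this shows that each of the two boundedness properties holds for all smooth projective geometrically rational varieties of dimension $d$ if and only if $d\le2$.
\end{rema}

\end{document}
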